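\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rq}[thm]{Remark}
\newtheorem{Rqs}[thm]{Remarks}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[A short proof of the Colbois--Maerten estimate]
{A short proof of the Colbois--Maerten estimate for Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of the inequality
$$\lambda_k(\Omega)\le A_na^2+B_n\left(\frac kV\right)^{2/n}$$
of Colbois and Maerten for the Neumann eigenvalues of a bounded domain $\Omega$
of volume $V$ in a complete Riemannian $n$-manifold with $\Ric\ge-(n-1)a^2$. We
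cover $\Omega$ by balls of equal radius, put a tent function on each ball, and
add up the variational inequalities of all these functions, in the manner of
Kr\"oger. No decomposition of $\Omega$ into separated sets is needed. As a
complement, a variant of the argument gives a constant $B_n$ within a universal
factor of the one in the Weyl law.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to show that, under a lower bound on the Ricci curvature, upper
bounds of Weyl type for the Neumann spectrum of a domain follow directly from a
covering by balls and the Cauchy--Schwarz inequality.

The model for such bounds is a theorem of P.~Buser \cite[Satz 7]{Bu}, which we
recall without regard to the constants.

\begin{thm}\label{buser}
For each $n$ there is a constant $C_n$ such that the eigenvalues of a closed
Riemannian $n$-manifold $M$ of volume $V$ with $\Ric\ge-(n-1)a^2$ satisfy
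$\lambda_k(M)\le C_n\big(a^2+(k/V)^{2/n}\big)$ for all $k\ge1$.
\end{thm}

One proves it by placing a test function on each of $k$ disjoint balls and
bounding each Rayleigh quotient by comparison geometry. On a domain $\Omega$ the
second step breaks down: the volume of $B\cap\Omega$ may be concentrated near the
boundary of the ball $B$, where the test function is small.

For Euclidean domains, P.~Kr\"oger \cite{Kr} obtained a bound by averaging over
plane waves. On manifolds, the usual remedy is to keep the supports disjoint and
to replace the balls by sets adapted to the measure. This is the method of
N.~Korevaar \cite{Ko} and of A.~Grigor'yan and S.-T.~Yau \cite{GY}; in a related
problem, J.~R.~Lee and Y.~Makarychev \cite[Section 3.2]{LM} get such sets from
random partitions. B.~Colbois and D.~Maerten \cite{CM} extended
Theorem~\ref{buser} to all bounded smooth domains in this way. They maximize the
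measure of a union of balls, remove a neighbourhood of it, iterate until they have
$2k$ separated sets, and keep $k$ of them whose neighbourhoods have small volume.

\medskip
\noindent\textbf{Question:} Can one dispense with the construction of disjoint
sets?

\medskip
We shall see that one can. Let $\Omega$ be a bounded domain with smooth (possibly
empty) boundary in a complete Riemannian manifold $(M,g)$. We write
$$0=\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$$
for the eigenvalues, repeated according to multiplicity, of the non-negative
Laplacian of $\Omega$ with the Neumann condition $\partial u/\partial\nu=0$. The
result to be proved is the main theorem of \cite{CM}.

\begin{thm}[Colbois--Maerten]\label{main}
For each $n$ there are constants $A_n,B_n>0$ with the following property. If
$(M,g)$ is complete, of dimension $n$, with $\Ric\ge-(n-1)a^2$ for some $a\ge0$,
and if $\Omega\subset M$ is a bounded domain of volume $V$ with smooth boundary,
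then
\begin{equation}\label{bound}
\lambda_k(\Omega)\le A_na^2+B_n\left(\frac kV\right)^{2/n}
\qquad\text{for all }k\ge1.
\end{equation}
\end{thm}

The idea is to use all the balls of a covering at once. The tent function of a
single ball may have a large Rayleigh quotient on $\Omega$. However, the sum of
the squares of the tents is bounded below at every point of $\Omega$, and the sum
of their squared gradients is bounded above. These pointwise bounds can be
integrated over $\Omega$ whatever its shape. If the balls are small, one
eigenfunction accounts for only a small part of the total $L^2$ mass of the tents,
and this takes the place of disjointness.

\begin{Rqs}
(1) Summing the variational inequality over a non-orthogonal family is Kr\"oger's
idea \cite{Kr}. E.~M.~Harrell and J.~Stubbe \cite{HS} formulated it abstractly as
the \emph{averaged variational principle}. With A.~El~Soufi and S.~Ilias
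\cite[Section 3]{EHIS}, they applied it to domains of general manifolds, using
plane waves and an isometric embedding; the resulting constant depends on the
domain. The contribution of this note is to apply it to tent functions, which
gives constants depending only on $n$.

(2) The only theorems that we quote are the Bishop--Gromov inequality and the
expansion in Neumann eigenfunctions. Both are also used in \cite{CM}.
\end{Rqs}

Section~\ref{s2} recalls the standard covering lemma, with its proof, and
Section~\ref{s3} contains the proof of Theorem~\ref{main}. Section~\ref{s4}, which
is not needed for that proof, improves the constants.

\section{A covering by balls}\label{s2}

From now on $M$ and $\Omega$ are as in Theorem~\ref{main}, and $B(x,t)$ is the
open ball of $M$ with centre $x$ and radius $t$. Let $\omega_n$ be the volume of
the Euclidean unit ball, let $s_a(t)=\sinh(at)/a$, with $s_0(t)=t$, and let
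$$v_a(t)=n\omega_n\int_0^ts_a(\tau)^{n-1}\,d\tau .$$
The Bishop--Gromov inequality (see \cite[Chapter IV]{Sa}) states that, for every
$x\in M$,
\begin{equation}\label{BG}
t\longmapsto\frac{\Vol B(x,t)}{v_a(t)}
\quad\text{is non-increasing and at most }1 .
\end{equation}
Since $v_a(tr)=r^nv_{ar}(t)$ and $v_a(t)$ is non-decreasing in $a$, we have
\begin{equation}\label{scale}
v_0(t)\,r^n\le v_a(tr)\le v_1(t)\,r^n\qquad\text{whenever }ar\le1 .
\end{equation}
Set $N=v_1(9/2)/v_0(1/2)$, a number which depends only on $n$. The next lemma is
the classical packing argument.

\begin{lem}\label{cover}
Let $r>0$ with $ar\le1$. There is a finite set $P\subset\Omega$ such that the
balls $B(p,r)$, $p\in P$, cover $\Omega$, and no point lies in more than $N$ of
the balls $B(p,2r)$.
\end{lem}

\begin{proof}
As $\overline\Omega$ is compact, there is a finite set $P\subset\Omega$ which is
maximal among those whose points are at mutual distance at least $r$. The balls
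$B(p,r)$ then cover $\Omega$, and the balls $B(p,r/2)$ are disjoint. If
$x\in B(p,2r)$, then
$$B(p,r/2)\subset B(x,5r/2)\subset B(p,9r/2).$$
By \eqref{BG} and \eqref{scale}, $B(p,r/2)$ therefore occupies at least a fraction
$1/N$ of the volume of $B(x,5r/2)$. For a given $x$, this can happen for at most
$N$ points $p$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

Norms and scalar products are those of $L^2(\Omega)$. Let $(u_j)_{j\ge1}$ be an
orthonormal basis of real Neumann eigenfunctions, with eigenvalues
$\lambda_j=\lambda_j(\Omega)$.

\begin{lem}\label{var}
For every $f\in H^1(\Omega)$ and every $k\ge1$,
\begin{equation}\label{ineq}
\lambda_k\Big(\|f\|^2-\sum_{j<k}\langle f,u_j\rangle^2\Big)\le\|\nabla f\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The left side is $\lambda_k\sum_{j\ge k}\langle f,u_j\rangle^2$, and the right
side is $\sum_{j\ge1}\lambda_j\langle f,u_j\rangle^2$.
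\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r>0$ with $ar\le1$, and take $P$ as in Lemma~\ref{cover}. For $p\in P$, let
$f_p\in H^1(\Omega)$ be the $1$-Lipschitz function
$$f_p(x)=\max\{2r-d(p,x),\,0\}.$$
At each point of $\Omega$, at least one $f_p$ exceeds $r$. Moreover
$|\nabla f_p|\le\mathbf 1_{B(p,2r)}$ almost everywhere. Hence
\begin{equation}\label{sums}
\sum_p\|f_p\|^2\ge r^2V,\qquad\sum_p\|\nabla f_p\|^2\le NV .
\end{equation}
By \eqref{BG} and \eqref{scale},
$\|f_p\|^2\le4r^2\Vol B(p,2r)\le4v_1(2)r^{n+2}$. With $c=4Nv_1(2)$, the
Cauchy--Schwarz inequality and the bound on the overlap give, for each $j$,
\begin{equation}\label{CS}
\sum_p\langle f_p,u_j\rangle^2
\le\sum_p\|f_p\|^2\int_{\Omega\cap B(p,2r)}u_j^2\le c\,r^{n+2}.
\end{equation}
Apply \eqref{ineq} to each $f_p$ and add. By \eqref{sums} and \eqref{CS},
$$\lambda_k\,r^2\,(V-ckr^n)\le NV .$$
Now choose $r$ by $r^{-2}=a^2+(2ck/V)^{2/n}$. Then $ar\le1$ and $ckr^n\le V/2$, so
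$$\lambda_k\le\frac{2N}{r^2}=2Na^2+2N(2c)^{2/n}\left(\frac kV\right)^{2/n}.$$
This is \eqref{bound}, with $A_n=2N$ and $B_n=2N(2c)^{2/n}$.
\end{proof}

\section{A remark on the constants}\label{s4}

The constants just found grow exponentially with $n$, as do those of \cite{CM}.
This loss disappears if one puts a tent at every point of $M$ and normalizes the
tents so that their squares form a partition of unity. The normalization is the
one familiar from the IMS localization formula \cite[Section 3.1]{CFKS}.

\begin{prop}\label{const}
Inequality \eqref{bound} holds with $A_n=6n^2$ and $B_n=6n^2(2\omega_n)^{2/n}$.
\end{prop}

\begin{proof}
Write $v=v_a$ and $s=s_a$. Define $r$ by $v(r)=V/(2k)$, and put
$\delta=v(r)/v'(r)$. For $x,y\in M$, set
$$h_x(y)=\max\{r-d(x,y),0\},\qquad m(y)=\Big(\int_Mh_x(y)^2\,dx\Big)^{1/2},
\qquad f_x=\frac{h_x}{m}.$$
Since $v$ is convex and $v(0)=0$, we have $\delta\le r$ and
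$v(r-t)\ge(1-t/\delta)v(r)$ for $0\le t\le r$. By \eqref{BG}, it follows that
\begin{align*}
m(y)^2&=\int_0^r2t\Vol B(y,r-t)\,dt\\
&\ge\Vol B(y,r)\int_0^\delta2t\Big(1-\frac t\delta\Big)dt
=\frac{\delta^2}{3}\Vol B(y,r).
\end{align*}
The function $m$ is positive and locally Lipschitz, so $f_x\in H^1(\Omega)$. Fix
$y$. The $1$-Lipschitz function $h_x$ is differentiable at $y$ unless $x=y$, or
$d(x,y)=r$, or $x$ is in the cut locus of $y$. These $x$ form a null set, and
dominated convergence gives $m\nabla m=\int_Mh_x\nabla h_x\,dx$. Thus, at every
point $y$,
$$\int_Mf_x^2\,dx=1,\qquad
\int_M|\nabla f_x|^2\,dx=\frac{\int_M|\nabla h_x|^2\,dx-|\nabla m|^2}{m^2}
\le\frac{\Vol B(y,r)}{m^2}\le\frac3{\delta^2}.$$
As $f_x$ vanishes outside a ball of volume at most $v(r)$, the Cauchy--Schwarz
inequality gives $\langle f_x,u_j\rangle^2\le v(r)\int_\Omega f_x^2u_j^2$, whence
$\int_M\langle f_x,u_j\rangle^2\,dx\le v(r)$. Applying \eqref{ineq} to $f_x$ and
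integrating over $x\in M$, we obtain $\lambda_k(V-kv(r))\le3V/\delta^2$, that is,
$\lambda_k\le6/\delta^2$.

It remains to estimate $\delta$. We have $(\omega_ns^n)'=s'v'$, where
$s'=\sqrt{1+a^2s^2}$ is non-decreasing and at least $1$. Hence
$v\le\omega_ns^n\le s'v$. Evaluating at $r$, we conclude that
\[
\frac1{\delta^2}=\Big(\frac{n\omega_ns^{n-1}}{v}\Big)^2
\le\Big(\frac{ns'}{s}\Big)^2=n^2\Big(a^2+\frac1{s^2}\Big)
\le n^2\Big(a^2+\Big(\frac{2\omega_nk}{V}\Big)^{2/n}\Big).\qedhere
\]
\end{proof}

\begin{Rq}
The Weyl law forces $B_n\ge4\pi^2\omega_n^{-2/n}$. Since
$\omega_n^{2/n}\le2\pi e/n$, the constant $B_n$ of Proposition~\ref{const} is at
most $12e^2$ times this value, for all $n\ge2$. A bound within a universal factor
of the Weyl term was proved by K.~Funano \cite[Theorem 4.1]{F} when $a=0$ and
$\Omega$ is convex.
\end{Rq}

\end{document}
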